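\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\gen}[1]{\langle{#1}\rangle}
\newcommand{\pres}[2]{\left\langle{#1}\,\big\vert\,{#2}\right\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hnn}{HNN}
\DeclareMathOperator{\tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{The structure of Bloch--Kato Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

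\begin{abstract}
A graded Lie algebra generated in degree one is Bloch--Kato if all its subalgebras generated in degree one are Koszul. We prove that, over an infinite field, every Bloch--Kato Lie algebra is a deformation of the right-angled Artin Lie algebra of a Droms graph, has a quadratic Gr\"obner basis, is coherent, and has a free derived subalgebra. The last property is the Lie-theoretic form of Bogomolov's freeness conjecture. Over each finite field we construct Bloch--Kato Lie algebras of positive Euler characteristic, whose derived subalgebras are not free. We deduce that universal Koszulity implies the Bogomolov--Positselski property for pro-$p$ groups with torsion-free abelianization and at most $p$ generators, and that the implication fails for every $p$ when the number of generators is unrestricted.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the maximal pro-$p$ Galois group of a field containing a primitive $p$th root of unity. By the Rost--Voevodsky theorem, the algebra $H^\bullet(G,\F_p)$ is quadratic. Two lines of conjectures go further. The first is homological: Positselski predicts that this algebra is Koszul, and Min\'a\v c, Palaisti, Pasini and T\^an \cite{MPPT} predict that it is universally Koszul when $G$ is finitely generated. The second is group-theoretic and goes back to Bogomolov: if the field contains all $p$-power roots of unity, then the commutator subgroup of $G$ should be a free pro-$p$ group (see \cite{pos,QW,feu}).

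Blumer \cite{kurosh} introduced a linear model for these groups. A finitely generated graded Lie algebra is \emph{Bloch--Kato} if it is generated in degree $1$ and all its subalgebras generated in degree $1$ are Koszul. Equivalently, its cohomology ring is universally Koszul. The basic problem is to understand what these Lie algebras look like.

So far the answer has been known within particular families. The right-angled Artin Lie algebra of a graph is Bloch--Kato exactly when the graph is a Droms graph \cite{CQ,kurosh}, in parallel with Droms' theorem for groups \cite{droms}. The paper \cite{char2} obtains analogous results for restricted Lie algebras attached to mixed and labelled graphs in characteristic two. Beyond graphs, \cite{kosz} proves that quadratic Lie algebras with two relations are Bloch--Kato, and describes the centre and the radical of a general Bloch--Kato Lie algebra.

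Our first result shows that Droms graphs govern the whole class, provided that the ground field is not too small. The graphs that occur are the threshold graphs, a special kind of Droms graph recalled in \S\ref{sec:graphs}. There is no assumption on the characteristic.

\begin{thm}\label{thm:A}
Let $\mf g$ be a Bloch--Kato Lie algebra with $d=\dim\mf g_1$, over a field $k$ with at least $d$ elements. Then there is a threshold graph $\Gamma$, whose vertices $v_1,\dots,v_d$ form a basis of $\mf g_1$, such that $\mf g$ is defined by one relation
\begin{equation}\label{eq:triang}
[v_i,v_j]=\sum_{i<a<b}\lambda^{ij}_{ab}\,[v_a,v_b]\qquad(\lambda^{ij}_{ab}\in k)
\end{equation}
for each edge $\{v_i,v_j\}$ of $\Gamma$, $i<j$. Moreover:
\begin{enumerate}
\item $\dim H^n(\mf g)$ is the number of $n$-cliques of $\Gamma$, for all $n$.
\item The algebras $U(\mf g)$ and $H^\bullet(\mf g)$ are PBW, that is, they have quadratic Gr\"obner bases.
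\item The derived subalgebra $[\mf g,\mf g]$ is a free Lie algebra.
\item Every finitely generated graded subalgebra of $\mf g$ is of type FP, in particular finitely presented, and its enveloping algebra is graded coherent.
\end{enumerate}
\end{thm}

Part (3) is Bogomolov's property. In terms of cohomology, it says that a universally Koszul quotient of an exterior algebra over an infinite field is defined by an ideal with a linear resolution. Such a linear resolution is what Positselski's Module Koszulity Conjecture \cite{pos} asks for. The closest earlier results that we know of again concern special families: Orlik--Solomon algebras \cite{thieu}, and commutative algebras with monomial relations \cite{CINR}.

It is natural to expect that the hypothesis on $k$ can be removed. Our second result shows that it cannot.

\begin{thm}\label{thm:B}
Let $k$ be a finite field and let $n\geq1$. There is a Bloch--Kato Lie algebra $\mf g$ over $k$, of cohomological dimension $2$ and Euler characteristic $n$, such that:
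\begin{enumerate}
\item $[\mf g,\mf g]$ is not free.
\item For some finite extension $k_1/k$, the Lie algebra $\mf g\otimes k_1$ has an ideal that is generated as a Lie algebra in degree $1$ and is not finitely presented.
\item $U(\mf g)$ is not graded coherent.
\end{enumerate}
\end{thm}

A dependence on the ground field was discovered in \cite{char2}. There it separates $\F_2$ from the other fields of characteristic two, and it is caused by the squares in the defining relations. The phenomenon found here concerns ordinary Lie algebras and occurs in every positive characteristic.

\begin{cor}\label{cor:C}
For a field $k$, the following are equivalent:
\begin{enumerate}
\item $k$ is infinite.
\item Every Bloch--Kato Lie $k$-algebra has a free derived subalgebra.
\item Every Bloch--Kato Lie $k$-algebra has a graded coherent enveloping algebra.
\item The Poincar\'e polynomial of every Bloch--Kato Lie $k$-algebra is the clique polynomial of a threshold graph.
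\item Every non-zero Bloch--Kato Lie $k$-algebra has non-positive Euler characteristic.
\end{enumerate}
\end{cor}

Both theorems pass to pro-$p$ groups, where they compare the two lines of conjectures above.

\begin{thm}\label{thm:D}
Let $p$ be a prime.
\begin{enumerate}
\item Let $G$ be a pro-$p$ group with abelianization $\Z_p^d$. Suppose that $H^\bullet(G,\F_p)\otimes k$ is universally Koszul for some field $k\supseteq\F_p$ with at least $d$ elements. Then the commutator subgroup of $G$ is a free pro-$p$ group. In particular, this holds if $d\leq p$ and $H^\bullet(G,\F_p)$ is universally Koszul.
\item There is a finitely presented pro-$p$ group with torsion-free abelianization and universally Koszul cohomology whose commutator subgroup is not free.
\end{enumerate}
\end{thm}

We do not claim that the groups in (2) are Galois groups, and the conjectures for fields are not decided here.

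Finally, we return to the setting of \cite{char2}. When squares are allowed in the relations we obtain the numerical part of Corollary \ref{cor:C}.

\begin{thm}\label{thm:E}
A field $k$ of characteristic two is infinite if and only if every non-zero Bloch--Kato restricted Lie $k$-algebra of finite cohomological dimension has non-positive Euler characteristic.
\end{thm}

The proofs start from Blumer's observation \cite{kosz} that each non-zero linear form on $\mf g_1$ splits a quadratic Lie algebra $\mf g$ as an HNN-extension. We show that, for a Bloch--Kato Lie algebra and a generic form, the associated subalgebra is a \emph{free factor} of the base. Over a finite field, on the other hand, a spread of $k^4$ allows us to arrange that no form defined over $k$ is generic.

\section{Quadratic Lie algebras}

Until \S\ref{sec:restricted}, Lie algebras are ordinary, positively graded, and have finite-dimensional homogeneous components over a field $k$. We write $U(\mf g)$ for the enveloping algebra and $\mf g'=[\mf g,\mf g]$. The symbols $\mf f(V)$, $\Lambda(V)$ and $S(V)$ denote the free Lie, exterior and symmetric algebras on $V$.

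\subsection{Koszul and Bloch--Kato Lie algebras}\label{sec:koszul}

Let $V$ be a finite-dimensional vector space. For $x\in V^*$, the \textbf{contraction} $\iota_x$ is the antiderivation of $\Lambda(V)$ extending $x$, so that
\[\iota_x(u\wedge v)=x(u)v-x(v)u.\]
One has $\iota_x^2=0$ and $\iota_x\iota_y=-\iota_y\iota_x$, and the kernel of $\iota_x$ is $\Lambda(\ker x)$. Given a subspace $W\subseteq V$, an element $r\in\Lambda^2V$ lies in $\Lambda^2W$ if and only if $\iota_yr\in W$ for all $y\in V^*$. The \textbf{rank} of $r$ is the dimension of the smallest such $W$.

We identify $\mf f(V)_2$ with $\Lambda^2V$. A \textbf{quadratic} Lie algebra is one of the form $\mf g=\pres{V}{R}$ with $R\subseteq\Lambda^2V$. Its \textbf{standard subalgebras} are the subalgebras $\gen W$ generated by subspaces $W\subseteq V$. The quadratic relations of $\gen W$ form the space
\[R_W=R\cap\Lambda^2W.\]

Put $H_{i,j}(\mf g)=\tor^{U(\mf g)}_{i,j}(k,k)$, where $j$ is the internal degree. Then $\mf g$ is \textbf{Koszul} if $H_{i,j}(\mf g)=0$ for $i\neq j$, and of \textbf{type FP} if its total homology is finite-dimensional. In the latter case its Poincar\'e polynomial and Euler characteristic are
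\[P_{\mf g}(T)=\sum_i b_i(\mf g)T^i,\qquad \chi(\mf g)=P_{\mf g}(-1),\qquad\text{where } b_i(\mf g)=\dim H_i(\mf g).\]
Recall that $H_2(\mf g)$ is the space of minimal relations of $\mf g$. In particular, it vanishes exactly when $\mf g$ is free.

For $\mf g=\pres VR$ define subspaces $D_i=D_i(\mf g)\subseteq\Lambda^iV$ by
\[D_0=k,\quad D_1=V,\quad D_2=R,\quad D_i=\{c\in\Lambda^iV:\ \iota_yc\in D_{i-1}\text{ for all }y\in V^*\}\quad(i\geq3).\]
They are dual to the components of the quadratic dual $A=\Lambda(V^*)/(R^\perp)$ of $U(\mf g)$. We use the following standard facts \cite[Ch.~2]{PP}. The Lie algebra $\mf g$ is Koszul if and only if $A$ is. In that case $H^\bullet(\mf g)=A$, the Hilbert series of $U(\mf g)$ is $P_{\mf g}(-T)^{-1}$, and $U(\mf g)\otimes D_\bullet$ is a minimal free resolution of $k$, with differential
\begin{equation}\label{eq:diff}
\partial(u\otimes c)=\sum_j uv_j\otimes\iota_{x_j}c.
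\end{equation}
Here $(v_j)$ and $(x_j)$ are dual bases of $V$ and $V^*$.

\begin{defin}
A quadratic Lie algebra is \textbf{Bloch--Kato} if all its standard subalgebras are Koszul.
\end{defin}

A graded-commutative algebra $A$ generated in degree $1$ is \textbf{universally Koszul} if every ideal $I$ generated by elements of $A_1$ has a linear resolution. Equivalently, for every such $I$ and every $x\in A_1\setminus I$, the ideal $(I:x)$ is again generated by elements of $A_1$ \cite{conca,MPPT}. A quadratic Lie algebra is Bloch--Kato if and only if its quadratic dual is universally Koszul. This is \cite[Thm.~A]{kurosh}; it holds in every characteristic, by \cite[Ch.~2, \S5]{PP} and the Poincar\'e--Birkhoff--Witt theorem.

\subsection{HNN-extensions}

Let $\mf h$ be a graded subalgebra of $\mf m$, and let $\phi:\mf h\to\mf m$ be a derivation of degree $1$. The Lie algebra $\hnn_\phi(\mf m,t)$ is obtained from $\mf m$ by adjoining a generator $t$ of degree $1$ subject to $[t,h]=\phi(h)$ for $h\in\mf h$. It suffices to impose these relations on generators of $\mf h$.

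\begin{thm}[\cite{LS,KM}]\label{thm:hnn}
The Lie algebra $\mf m$ embeds into $\mf g=\hnn_\phi(\mf m,t)$, and there are long exact sequences
\[\cdots\to H_{i,j-1}(\mf h)\to H_{i,j}(\mf m)\to H_{i,j}(\mf g)\to H_{i-1,j-1}(\mf h)\to H_{i-1,j}(\mf m)\to\cdots.\]
Consequently, if $\mf m$ and $\mf h$ are Koszul, then so is $\mf g$, and $P_{\mf g}=P_{\mf m}+TP_{\mf h}$.
\end{thm}

Now let $R\subseteq\Lambda^2V$, and choose $x\in V^*$ and $t\in V$ with $x(t)=1$. Put $W=\iota_xR\subseteq\ker x$. The kernel of $\iota_x:R\to W$ is $R_{\ker x}$. Choosing a section of this map, we obtain a linear map $\phi:W\to\Lambda^2(\ker x)$ with
\begin{equation}\label{eq:split}
R=R_{\ker x}\oplus\{t\wedge w-\phi(w):\ w\in W\}.
\end{equation}

\begin{lem}[{\cite[Lem.~2.1]{kosz}}]\label{lem:split}
The Lie algebra $\mf g=\pres VR$ is the HNN-extension of $\mf m=\gen{\ker x}$ along the restriction of $\ad t$ to $\mf h=\gen W$.
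\end{lem}
\begin{proof}
By \eqref{eq:split}, $\ad t$ maps $W$, and hence $\mf h$, into $\mf m$. The resulting HNN-extension is generated by $V$ and maps onto $\mf g$. All the relations in \eqref{eq:split} hold in it, and this gives the inverse map.
\end{proof}

\subsection{The derived subalgebra}

\begin{lem}\label{lem:derived}
Let $\mf g=\pres VR$ be Koszul. Then $H_i(\mf g')$ is the $i$th homology of the complex $S(V)\otimes D_\bullet$ with differential \eqref{eq:diff}. In particular, $\mf g'$ is free if and only if this complex is exact at $S(V)\otimes D_2$.
\end{lem}
\begin{proof}
The algebra $U(\mf g)$ is free over $U(\mf g')$, and $k\otimes_{U(\mf g')}U(\mf g)=U(\mf g/\mf g')=S(V)$. Apply $k\otimes_{U(\mf g')}-$ to the resolution $U(\mf g)\otimes D_\bullet$.
\end{proof}

\begin{rem}
The graded dual of $S(V)\otimes D_\bullet$ computes $\tor^{\Lambda(V^*)}(k,H^\bullet(\mf g))$. Thus $\mf g'$ is free exactly when the kernel of $\Lambda(V^*)\to H^\bullet(\mf g)$ has a linear resolution. This correspondence is due to Positselski \cite{pos}.
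\end{rem}

A graded algebra is \textbf{graded coherent} if its finitely generated graded left ideals are finitely presented. Equivalently, every finitely presented graded module has a resolution by finitely generated free modules. The next lemma is a familiar argument (cf.\ \cite{pio}).

\begin{lem}\label{lem:coherent}
Suppose that $\mf g'$ is free, and let $\mf n$ be a finitely generated graded subalgebra of $\mf g$. Then $\mf n$ is of type FP and $U(\mf n)$ is graded coherent.
\end{lem}
\begin{proof}
The ideal $\mf n_0=\mf n\cap\mf g'$ has cohomological dimension at most $1$, and $Q=U(\mf n/\mf n_0)$ is a polynomial ring in finitely many variables. Let $X$ be a graded $U(\mf n)$-module with a finite free presentation $F_1\to F_0\to X\to0$. For $i=0,1$ the $Q$-module $H_i(\mf n_0,X)=\tor_i^{U(\mf n)}(Q,X)$ is a subquotient of $Q\otimes_{U(\mf n)}F_i$, so it is finitely generated. For $i\geq2$ it vanishes.

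Hence the second page of the Hochschild--Serre spectral sequence
\[\tor^Q_j(k,H_i(\mf n_0,X))\Longrightarrow H_{i+j}(\mf n,X)\]
has finite total dimension. The minimal resolution of $X$ is therefore finite and consists of finitely generated modules. This applies in particular to $X=k$, which is finitely presented because $\mf n$ is finitely generated.
\end{proof}

\section{Graphs}\label{sec:graphs}

All graphs are finite and simple. The \textbf{right-angled Artin Lie algebra} $\mf a(\Gamma)$ is generated by the vertices of $\Gamma$, with a relation $[v,w]=0$ for each edge $\{v,w\}$. Its Poincar\'e polynomial is the \textbf{clique polynomial} $C_\Gamma(T)$, whose $n$th coefficient counts the $n$-cliques of $\Gamma$. The \textbf{Droms graphs} are those that can be built from the empty graph by disjoint unions and cones. Here the cone $\nabla\Gamma$ is obtained by adding one vertex, the tip, adjacent to all vertices of $\Gamma$.

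\begin{defin}
For positive integers $c_0,\dots,c_{n-1}$, the \textbf{threshold graph} $\Gamma(c_0,\dots,c_{n-1})$ is defined recursively. It is empty if $n=0$. Otherwise it is the disjoint union of the cone $\nabla\Gamma(c_1,\dots,c_{n-1})$ and of $c_0-1$ further vertices.
\end{defin}

We always number the vertices as follows: first the tip, then the $c_0-1$ further vertices, and then the vertices of $\Gamma(c_1,\dots,c_{n-1})$ in their own order.

\begin{lem}\label{lem:threshold}
Let $\Gamma=\Gamma(c_0,\dots,c_{n-1})$.
\begin{enumerate}
\item $C_\Gamma(T)=1+T\sum_{i=0}^{n-1}c_i(1+T)^i$. In particular, $C_\Gamma(-1)=1-c_0\leq0$ if $n\geq1$.
\item If $i_1<\dots<i_m$ and any two consecutive vertices of the sequence $v_{i_1},\dots,v_{i_m}$ are adjacent, then these vertices form a clique.
\end{enumerate}
\end{lem}
\begin{proof}
If $\Delta=\Gamma(c_1,\dots,c_{n-1})$, then
\begin{equation}\label{eq:clique}
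C_\Gamma=(1+T)C_\Delta+(c_0-1)T,
\end{equation}
and (1) follows by induction. By construction, if $i<j<l$ and $v_i$ is adjacent to $v_j$, then $v_i$ is adjacent to $v_l$. This gives (2).
\end{proof}

\section{Bloch--Kato Lie algebras over large fields}

In this section we prove Theorem \ref{thm:A}.

\subsection{The generic decomposition}

We need a classical lemma on spaces of matrices of bounded rank, due to Flanders \cite{flanders}. It is the only place where the size of $k$ is used.

\begin{lem}\label{lem:flanders}
Let $\mathcal M$ be a vector space of linear maps $X\to Y$ between finite-dimensional spaces. Let $f\in\mathcal M$ have maximal rank $\rho$, and suppose that $|k|\geq\rho+2$. Then $g(\ker f)\subseteq f(X)$ for all $g\in\mathcal M$.
\end{lem}
\begin{proof}
Suppose that $f(u)=0$ and $g(u)\notin f(X)$. Choose $u_1,\dots,u_\rho$ such that the $f(u_i)$ form a basis of $f(X)$. The vectors
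\[(f+\lambda g)(u_1),\ \dots,\ (f+\lambda g)(u_\rho),\ g(u)\]
are independent for $\lambda=0$. So one of their maximal minors is a non-zero polynomial in $\lambda$, of degree at most $\rho$. As $k$ has more than $\rho$ non-zero elements, the vectors are independent for some $\lambda\neq0$. Since $(f+\lambda g)(u)=\lambda g(u)$, the map $f+\lambda g$ then has rank greater than $\rho$, a contradiction.
\end{proof}

\begin{prop}\label{prop:generic}
Let $\mf g=\pres VR$ be Bloch--Kato, with $1\leq d=\dim V\leq|k|$. Choose a non-zero $x\in V^*$ for which $W=\iota_xR$ has maximal dimension, and write $\ker x=N\oplus W$. Put $\mf m=\gen{\ker x}$ and $\mf h=\gen W$. Then:
\begin{enumerate}
\item $R_{\ker x}=R_W$, and $\mf m$ is the free product $\mf h\amalg\mf f(N)$.
\item $P_{\mf g}=(1+T)P_{\mf h}+(\dim N)\,T$.
\item $\iota_x$ maps $D_3(\mf g)$ onto $R_W$.
\end{enumerate}
\end{prop}
\begin{proof}
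(1) The first assertion is clear if $W=\ker x$. Otherwise $\dim W\leq d-2$, and Lemma \ref{lem:flanders} applies to the maps $\iota_y:R\to V$, $y\in V^*$. If $r\in R_{\ker x}$, that is, if $\iota_xr=0$, the lemma gives $\iota_yr\in W$ for every $y$. Hence $r\in\Lambda^2W$. Since $\mf m$ and $\mf h$ are quadratic, we conclude that
\[\mf m=\pres{N\oplus W}{R_W}=\mf h\amalg\mf f(N).\]

(2) By (1), $P_{\mf m}=P_{\mf h}+(\dim N)\,T$. By Lemma \ref{lem:split} and Theorem \ref{thm:hnn}, $P_{\mf g}=P_{\mf m}+TP_{\mf h}$.

(3) The image of $D_3(\mf g)$ lies in $R\cap\Lambda^2(\ker x)=R_W$. The kernel is $D_3(\mf g)\cap\Lambda^3(\ker x)=D_3(\mf m)$. Therefore the image has dimension $b_3(\mf g)-b_3(\mf m)=b_2(\mf h)=\dim R_W$.
\end{proof}

The subalgebra $\mf h$ is again Bloch--Kato and has fewer generators than $\mf g$, so we can argue by induction.

\subsection{Presentations and Betti numbers}

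\begin{prop}\label{prop:pres}
Let $\mf g$ be Bloch--Kato with $d=\dim\mf g_1\leq|k|$. Then $\mf g$ has a presentation \eqref{eq:triang} for a threshold graph $\Gamma$ with $C_\Gamma=P_{\mf g}$. The algebras $U(\mf g)$ and $H^\bullet(\mf g)$ are PBW.
\end{prop}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Keep the notation of Proposition \ref{prop:generic}, and let $\Delta$ be the threshold graph on a basis of $W$ given by the inductive hypothesis for $\mf h$. Take as ordered basis of $V$ a vector $v_1=t$ with $x(t)=1$, followed by a basis of $N$, followed by the vertices of $\Delta$. Let $\Gamma$ be the disjoint union of the cone over $\Delta$ with tip $t$ and of the basis of $N$.

By \eqref{eq:split} and Proposition \ref{prop:generic}(1), a basis of $R$ consists of the relations of $\mf h$ and of the elements $t\wedge w-\phi(w)$, where $w$ is a vertex of $\Delta$. These have the form \eqref{eq:triang}. Comparing Proposition \ref{prop:generic}(2) with \eqref{eq:clique} gives $P_{\mf g}=C_\Gamma$.

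Order the words of each length lexicographically, with $v_1>\dots>v_d$. As a relation of $U(\mf g)$, the relation \eqref{eq:triang} has leading word $v_iv_j$. Let $B$ be the quotient of the tensor algebra by these leading words. The quadratic dual of $B$ has as a basis the words $v_{i_1}\cdots v_{i_m}$ in which $i_1<\dots<i_m$ and consecutive letters are adjacent. By Lemma \ref{lem:threshold}(2), its Hilbert series is $C_\Gamma$.

Quadratic monomial algebras are Koszul, so the Hilbert series of $B$ is $C_\Gamma(-T)^{-1}$. This is also the Hilbert series of $U(\mf g)$. Hence the relations \eqref{eq:triang} form a Gr\"obner basis. Finally, the quadratic dual of a PBW algebra is PBW \cite[Ch.~4, Thm.~4.1]{PP}.
\end{proof}

\begin{rem}
Put $w_i=2^{d-i}$, and multiply $\lambda^{ij}_{ab}$ by $s^{w_i+w_j-w_a-w_b}$, where $s\in k$. All these exponents are positive. The resulting Lie algebra is isomorphic to $\mf g$ for $s\neq0$, and equals $\mf a(\Gamma)$ for $s=0$. Its Hilbert series does not depend on $s$. In this sense $\mf g$ is a flat deformation of $\mf a(\Gamma)$.
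\end{rem}

Since $\mf a(\Gamma)$ is Bloch--Kato for every Droms graph $\Gamma$, we can list all possible Betti numbers.

\begin{cor}\label{cor:betti}
Over an infinite field, the Poincar\'e polynomials of the Bloch--Kato Lie algebras $\mf g$ with $\cd\mf g=n\geq1$ are exactly the polynomials
\[1+T\sum_{i=0}^{n-1}c_i(1+T)^i,\qquad c_0,\dots,c_{n-1}\in\Z_{\geq1}.\]
In particular, $\chi(\mf g)\leq0$ and $2n\,b_2(\mf g)\leq(n-1)\,b_1(\mf g)^2$.
\end{cor}
\begin{proof}
Combine Proposition \ref{prop:pres} with Lemma \ref{lem:threshold}(1). The last inequality is Tur\'an's theorem for a graph with no $(n+1)$-clique; it was considered for Koszul Lie algebras by Weigel \cite{weigel}.
\end{proof}

\subsection{Freeness of the derived subalgebra}

\begin{thm}\label{thm:free}
If $\mf g$ is Bloch--Kato and $\dim\mf g_1\leq|k|$, then $\mf g'$ is free.
\end{thm}
\begin{proof}
We use induction on $d=\dim\mf g_1$, and may assume that $d\geq1$. Keep the notation of Proposition \ref{prop:generic}. Choose a basis $t,v_2,\dots,v_d$ adapted to $V=kt\oplus N\oplus W$, with dual basis $x,x_2,\dots,x_d$. Write $S(V)=S_0[t]$, where $S_0=S(\ker x)$. The differential of $S(V)\otimes D_\bullet(\mf g)$ is
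\[\partial=t\otimes\iota_x+\partial_0,\qquad\partial_0=\sum_{j\geq2}v_j\otimes\iota_{x_j},\]
and $\partial_0$ preserves the degree in $t$. By Lemma \ref{lem:derived}, we must show that every cycle
\[z=\sum_{i=0}^mt^iz_i,\qquad z_i\in S_0\otimes R,\]
is a boundary.

The coefficient of $t^{m+1}$ in $\partial z$ is $\iota_xz_m$. Thus $\iota_xz_m=0$, and $z_m\in S_0\otimes R_W$ by Proposition \ref{prop:generic}(1). If $m\geq1$, then Proposition \ref{prop:generic}(3) gives $c\in S_0\otimes D_3(\mf g)$ with $\iota_xc=z_m$. The cycle $z-\partial(t^{m-1}c)$ has degree less than $m$ in $t$. Repeating this step, we may assume that $m=0$, so that $z\in S(V)\otimes R_W$.

Now $z$ is a cycle of the subcomplex
\[S(V)\otimes D_\bullet(\mf h)=S(V)\otimes_{S(W)}\bigl(S(W)\otimes D_\bullet(\mf h)\bigr).\]
By induction $\mf h'$ is free, and $S(V)$ is flat over $S(W)$. So this subcomplex is exact in degree $2$, and $z$ is a boundary.
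\end{proof}

Theorem \ref{thm:A} follows from Proposition \ref{prop:pres}, Theorem \ref{thm:free} and Lemma \ref{lem:coherent}.

\section{Bloch--Kato Lie algebras over finite fields}

\subsection{A criterion in cohomological dimension two}

The following criterion holds over every field. Note that it only involves linear forms defined over $k$.

\begin{prop}\label{prop:criterion}
Let $R\subseteq\Lambda^2V$, and suppose that
\begin{equation}\label{eq:criterion}
R\cap\Lambda^2(\iota_xR)=0\qquad\text{for all }x\in V^*.
\end{equation}
Then $\mf g=\pres VR$ is Bloch--Kato and $\cd\mf g\leq2$.
\end{prop}
\begin{proof}
For a subspace $E\subseteq V$ put $\mf g_E=\pres{E}{R_E}$. We prove by induction on $\dim E$ that $\mf g_E$ is Koszul, that $\cd\mf g_E\leq2$, and that $\mf g_F\to\mf g_E$ is injective for every $F\subseteq E$. The standard subalgebras of $\mf g$ are then the $\mf g_E$, and the proposition follows.

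The case $E=0$ is trivial. Let $F=E\cap\ker x$ be any hyperplane of $E$, choose $t\in E$ with $x(t)=1$, and put $W=\iota_xR_E\subseteq F$. Since $W\subseteq\iota_xR$, we have $R_W=0$. By induction, $\mf g_W=\mf f(W)$ is thus a subalgebra of $\mf g_F$.

Decompose $R_E$ as in \eqref{eq:split}. Because $\mf f(W)$ is free, the linear map $\phi$ defines a derivation $\mf f(W)\to\mf g_F$, and a comparison of presentations gives $\mf g_E=\hnn_\phi(\mf g_F,t)$. By Theorem \ref{thm:hnn}, $\mf g_F$ embeds into $\mf g_E$, and $\mf g_E$ is Koszul of cohomological dimension at most $2$. Every proper subspace of $E$ lies in a hyperplane, so the induction is complete.
\end{proof}

\begin{exam}
Condition \eqref{eq:criterion} holds whenever $\dim R=1$. We recover the fact that the surface Lie algebra $\pres{a_1,b_1,\dots,a_g,b_g}{\sum_i[a_i,b_i]}$ is Bloch--Kato. Its threshold graph has a single edge. For $g\geq2$ its relation has rank greater than $2$, so it is not a right-angled Artin Lie algebra. Thus the right-hand sides in \eqref{eq:triang} cannot be dropped.
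\end{exam}

\subsection{The construction}\label{sec:construction}

Let $k=\F_q$, fix $n\geq1$, and put $e=n+3$. Let $\K=k(\theta)$ be the quadratic extension of $k$. Unless otherwise stated, dimensions, linear forms and exterior powers are taken over $k$. We need three ingredients.

\begin{itemize}
\item The $4$-dimensional space $Z=\K^2$, with its $s=q^2+1$ lines $\ell_i=\K z_i$. We number them so that $z_1,z_2$ is a $\K$-basis and $z_3=z_1+z_2$. A linear form on $Z$ is the trace of a $\K$-linear form. Hence \emph{every linear form on $Z$ vanishes on some $\ell_i$.}

\item A space $B$ with basis $b_{\mu\nu},b'_{\mu\nu}$ ($1\leq\mu,\nu\leq e$), and the subspace $\Omega\subseteq\Lambda^2B$ spanned by the elements
\[\omega^\mu=\sum_{\nu=1}^e b_{\mu\nu}\wedge b'_{\mu\nu},\qquad\mu=1,\dots,e.\]
Then $\dim\Omega=e$, and every non-zero element of $\Omega$ has rank at least $2e$.

\item Copies $B_1,\dots,B_s$ of $B$, and the $\K$-vector spaces $Y_i=\K\otimes B_i=B_i\oplus\theta B_i$. For $\omega\in\Omega$ we denote by $\omega_i\in\Lambda^2B_i$ its $i$th copy.
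\end{itemize}

Put $V=Z\oplus Y_1\oplus\dots\oplus Y_s$, and let $R\subseteq\Lambda^2V$ be spanned by
\[r_i(a)=(\theta z_i)\wedge a-z_i\wedge(\theta a)\quad(a\in Y_i),\qquad r(\omega)=\omega_1+\dots+\omega_s\quad(\omega\in\Omega).\]
The linear map $(a_1,\dots,a_s,\omega)\mapsto\sum_ir_i(a_i)+r(\omega)$ is injective, as one sees from the components in $Z\wedge Y_i$ and in $\Lambda^2Y_i$. Hence
\begin{equation}\label{eq:dim}
\dim R=\dim V-4+e=\dim V-1+n.
\end{equation}

\begin{prop}\label{prop:example}
The Lie algebra $\mf g=\pres VR$ is Bloch--Kato, with $\cd\mf g=2$ and $\chi(\mf g)=n$. Its derived subalgebra is not free.
\end{prop}
\begin{proof}
For $x\in V^*$ put $\gamma_i(x)=x(\theta z_i)-x(z_i)\theta\in\K$. Then
\begin{equation}\label{eq:contract}
\iota_xr_i(a)=\gamma_i(x)\,a+x(\theta a)\,z_i-x(a)\,\theta z_i.
\end{equation}
The scalar $\gamma_i(x)$ depends only on $x|_{\ell_i}$, vanishes when $x|_{\ell_i}=0$, and takes every value in $\K$ as $x|_{\ell_i}$ varies.

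We verify \eqref{eq:criterion}. Fix $x$, put $W=\iota_xR$, and let $I$ be the non-empty set of indices $i$ with $x|_{\ell_i}=0$. Let $\pi_i:V\to Y_i$ be the projection. For $i\in I$, formula \eqref{eq:contract} shows that $\pi_i(W)=\{\iota_x\omega_i:\omega\in\Omega\}$. Thus
\begin{equation}\label{eq:small}
\pi_i(W)\subseteq B_i\quad\text{and}\quad\dim\pi_i(W)\leq e\qquad(i\in I).
\end{equation}
Suppose that $r=\sum_ir_i(a_i)+r(\omega)$ lies in $\Lambda^2W$, so that $\iota_yr\in W$ for all $y\in V^*$. We show in three steps that $r=0$.

(i) Choose $i\in I$. The map $\Lambda^2\pi_i$ sends $r$ to $\omega_i$, which therefore has rank at most $e$ by \eqref{eq:small}. Hence $\omega=0$.

(ii) Let $i\in I$. For every $y\in V^*$ we have $\gamma_i(y)a_i=\pi_i(\iota_yr)\in B_i$. So both $a_i$ and $\theta a_i$ lie in $B_i$, and $a_i=0$.

(iii) Let $i\notin I$, and suppose that $a_i\neq0$. If $y$ vanishes on $Z$ and on all $Y_j$ with $j\neq i$, then $\iota_yr=y(\theta a_i)z_i-y(a_i)\theta z_i$. As $a_i$ and $\theta a_i$ are independent, these vectors span $\ell_i$. Then $\ell_i\subseteq W\subseteq\ker x$, contradicting $i\notin I$.

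By Proposition \ref{prop:criterion}, $\mf g$ is Bloch--Kato, and $\cd\mf g=2$ because $R\neq0$. By \eqref{eq:dim}, $\chi(\mf g)=n$. Since $D_3(\mf g)=0$, Lemma \ref{lem:derived} identifies $H_2(\mf g')$ with the kernel of the first map in the complex
\[S(V)\otimes R\to S(V)\otimes V\to S(V).\]
The second map is non-zero, so this kernel has rank at least $\dim R-(\dim V-1)=n$ over $S(V)$. Hence $\mf g'$ is not free.
\end{proof}

\begin{rem}
For $n=1$ we have $\dim V=64q^2+68$. Together with Theorem \ref{thm:free}, this shows that the least number of generators of a Bloch--Kato Lie $\F_q$-algebra with non-free derived subalgebra lies between $q+1$ and $64q^2+68$.
\end{rem}

\subsection{Extension of scalars}

We keep the notation of \S\ref{sec:construction}, and denote by a bar the extension of scalars to an algebraic closure $\bar k$ of $k$.

\begin{lem}\label{lem:onto}
There is a non-zero $x\in\bar V^*$ with $\iota_x\bar R=\ker x$.
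\end{lem}
\begin{proof}
Multiplication by $\theta$ is diagonalizable on $\bar V$, with two distinct eigenvalues $\theta^\pm$. Write $v=v^++v^-$ for the corresponding decomposition. The vectors $z_i^\pm$ are non-zero, the four vectors $z_1^\pm,z_2^\pm$ form a basis of $\bar Z$, and the maps $b\mapsto b^\pm$ are isomorphisms $\bar B_i\to\bar Y_i^\pm$. For $a\in\bar Y_i^\mp$ one has $r_i(a)=(\theta^\pm-\theta^\mp)\,z_i^\pm\wedge a$. So the relations $r_i(a)$ span
\[R_0=\bigoplus_i\bigl(z_i^+\wedge\bar Y_i^-\ \oplus\ z_i^-\wedge\bar Y_i^+\bigr).\]

Since $\bar k$ is infinite, we can define $x$ on $\bar Z$ so that all the scalars $\alpha_i=x(z_i^+)$ and $\beta_i=x(z_i^-)$ are non-zero, and $\alpha_1\beta_2\neq\alpha_2\beta_1$. Put
\[u_i=\alpha_i^{-1}z_i^+-\beta_i^{-1}z_i^-.\]
The vectors $u_1,u_2,u_3$ are independent. Indeed, $u_1,u_2$ are independent, and an equation $u_3=\lambda_1u_1+\lambda_2u_2$ would give $\lambda_i=\alpha_i/\alpha_3=\beta_i/\beta_3$ for $i=1,2$.

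For $i=1,2,3$, let $f_i,g_i\in\bar B^*$ be the coordinate functions of $b_{i1}$ and $b'_{i1}$. For $i>3$, let $f_i=g_i=0$. Identifying $B_i$ with $B$, define $x$ on $\bar Y_i$ by $x(b^+)=f_i(b)$ and $x(b^-)=g_i(b)$.

The space $W_0=\iota_xR_0$ is spanned by the vectors $\alpha_ib^--g_i(b)z_i^+$ and $\beta_ib^+-f_i(b)z_i^-$, for $b\in\bar B_i$. It is therefore a complement of $\bar Z$ in $\bar V$, and
\[b\equiv g_i(b)\,\alpha_i^{-1}z_i^++f_i(b)\,\beta_i^{-1}z_i^-\pmod{W_0}\qquad(b\in\bar B_i).\]
Apply this to $b=\iota_x\omega_i=\iota_{f_i+g_i}\omega$, for which $g_i(b)=\iota_{g_i}\iota_{f_i}\omega=-f_i(b)$. We get
\[\iota_xr(\omega)\equiv\sum_i(\iota_{g_i}\iota_{f_i}\omega)\,u_i\pmod{W_0}.\]
In particular, $\iota_xr(\omega^\mu)\equiv u_\mu$ for $\mu=1,2,3$. Thus $\iota_x\bar R$ has codimension at most $1$ in $\bar V$. As it is contained in $\ker x$, the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
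In view of Proposition \ref{prop:example}, it remains to prove (2) and (3). The form $x$ of Lemma \ref{lem:onto} is defined over a finite extension $k_1$ of $k$. Apply Lemma \ref{lem:split} to $\mf g\otimes k_1$ and $x$. Here $\mf h=\mf m$, so the standard subalgebra $\mf m$ is an ideal, and $\cd\mf m\leq2$. If $H_2(\mf m)$ were finite-dimensional, the exact sequence of Theorem \ref{thm:hnn} would give $n=\chi(\mf m)-\chi(\mf m)=0$. Hence $H_2(\mf m)$ is infinite-dimensional, which proves (2).

Put $U_1=U(\mf g)\otimes k_1$ and $X=U_1\otimes_{U(\mf m)}k_1$. As $\mf m$ is finitely generated, $X$ is finitely presented over $U_1$. It is then finitely presented over $U(\mf g)$, because $U_1$ is a free $U(\mf g)$-module of finite rank. However,
\[\tor_2^{U(\mf g)}(k,X)\simeq\tor_2^{U_1}(k_1,X)\simeq H_2(\mf m)\]
is infinite-dimensional. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
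If $k$ is infinite, then (2)--(5) hold by Theorem \ref{thm:A} and Corollary \ref{cor:betti}. If $k$ is finite, then Theorem \ref{thm:B} contradicts (2), (3) and (5). It also contradicts (4), by Lemma \ref{lem:threshold}(1).
\end{proof}

\begin{question}
Is every finitely generated graded subalgebra of a Bloch--Kato Lie algebra over a finite field finitely presented? Theorem \ref{thm:B} gives a counterexample only after extending scalars.
\end{question}

\section{Pro-$p$ groups}

Subgroups are understood to be closed, and $G'$ denotes the commutator subgroup of $G$.

Let $G$ be a pro-$p$ group with $G/G'\simeq\Z_p^d$, all of whose homology groups $H_i(G,\F_p)$ are finite. Put $V=H_1(G,\F_p)$. The algebra $\widehat S=\F_p[\![G/G']\!]$ is a power series ring in $d$ variables. Its associated graded ring for the maximal ideal $\mf p$ is $S(V)$. Tensoring the minimal free resolution of $\F_p$ over $\F_p[\![G]\!]$ with $\widehat S$, we obtain a complex
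\begin{equation}\label{eq:iwasawa}
\cdots\to\widehat S\otimes H_3(G,\F_p)\to\widehat S\otimes H_2(G,\F_p)\to\widehat S\otimes V\to\widehat S,
\end{equation}
whose homology is $H_\bullet(G',\F_p)$. A pro-$p$ group is free exactly when its second homology vanishes \cite[Ch.~III, \S5]{NSW}. So $G'$ is free if and only if \eqref{eq:iwasawa} is exact in degree $2$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
(1) Every $x\in H^1(G,\F_p)$ satisfies $x^2=0$. For $p=2$ this holds because $x^2$ is the Bockstein of $x$, and $x$ lifts to $\Z_2$. Hence $H^\bullet(G,\F_p)$ is a Koszul quotient of $\Lambda(V^*)$, and it is the quadratic dual of a Koszul Lie algebra $\mf g=\pres VR$. By hypothesis $\mf g\otimes k$ is Bloch--Kato. By Theorem \ref{thm:free} and Lemma \ref{lem:derived}, the complex $S(V)\otimes D_\bullet(\mf g)$ is exact in degree $2$ over $k$, and hence over $\F_p$.

The linear part of the differential in a minimal resolution is dual, up to sign, to multiplication by classes of degree $1$. Thus the differentials of \eqref{eq:iwasawa} have entries in $\mf p$, and their linear parts form the complex $S(V)\otimes D_\bullet(\mf g)$.

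Let $z\in\mf p^m\otimes H_2(G,\F_p)$ be a cycle. Its class modulo $\mf p^{m+1}$ is a cycle in $S^m(V)\otimes D_2$, and so it is a boundary. If $m=0$, this class is zero. If $m\geq1$, we can move $z$ into $\mf p^{m+1}\otimes H_2(G,\F_p)$ by subtracting the boundary of an element of $\mf p^{m-1}\otimes H_3(G,\F_p)$. Iterating, and using the completeness of $\widehat S$, we see that $z$ is a boundary. Hence $G'$ is free.

(2) Let $\mf g=\pres VR$ be the Lie $\F_p$-algebra of Proposition \ref{prop:example}, and put $d=\dim V$ and $r=\dim R\geq d$. Let $F$ be the free pro-$p$ group on a basis of $V$. Lift a basis of $R$ to products of commutators of the generators of $F$, and let $G$ be the quotient of $F$ by these $r$ relators. Then $G/G'\simeq\Z_p^d$.

The initial forms of the relators for the Zassenhaus filtration are the defining relations of $U(\mf g)$, whose Hilbert series is $(1-dT+rT^2)^{-1}$. This means that they form a strongly free sequence. By the main theorem on mild pro-$p$ groups, which holds for all primes \cite{forre,gartner}, $\cd G=2$ and $\dim H^2(G,\F_p)=r$. The cup product is dual to the initial forms of the relators \cite[Prop.~3.9.13]{NSW}. Therefore $H^\bullet(G,\F_p)\simeq H^\bullet(\mf g)$, which is universally Koszul.

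The complex \eqref{eq:iwasawa} now reads $0\to\widehat S^r\to\widehat S^d\to\widehat S$. The last map is non-zero and $r\geq d$, so the map $\widehat S^r\to\widehat S^d$ is not injective. Hence $G'$ is not free.
\end{proof}

\section{Restricted Lie algebras in characteristic two}\label{sec:restricted}

Let $k$ have characteristic two. A restricted Lie algebra generated in degree $1$ is Bloch--Kato if and only if its restricted cohomology ring is universally Koszul \cite[\S2.1]{char2}. This ring is commutative, but its linear forms need not square to zero, and Lemma \ref{lem:split} is not available. Lemma \ref{lem:flanders} can still be applied to the ring itself. We write $h_A$ for the Hilbert series of a graded algebra $A$.

\begin{prop}\label{prop:comm}
Let $A\neq k$ be a finite-dimensional, commutative, universally Koszul algebra over an infinite field $k$ of any characteristic. Then $h_A(-1)\leq0$.
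\end{prop}
\begin{proof}
We use induction on $\dim A_1$. Choose a non-zero $x\in A_1$ for which $xA_1$ has maximal dimension, and put $J=(0:x)$ and $J'=(J:x)=(0:x^2)$. The ideal $J$ is generated by $J_1$, and it is non-zero because $A$ is finite-dimensional. By Lemma \ref{lem:flanders}, $A_1J_1\subseteq xA_1$. So the image of $J$ in $A/(x)$ is concentrated in degree $1$; let $c$ be its dimension. We have
\begin{align*}
h_A&=h_{A/(x)}+T\,h_{A/J},\\
h_{A/(x)}&=h_{A/(J,x)}+cT,\\
h_{A/J}&=h_{A/(J,x)}+T\,h_{A/J'}.
\end{align*}
Evaluating at $T=-1$ gives $h_A(-1)=h_{A/J'}(-1)-c$.

If $x^2=0$, then $A/J'=0$ and we are done. Otherwise $x\notin J$, so $c=\dim J_1\geq1$, and $J'$ is a non-zero ideal generated by linear forms. Then $A/J'$ is universally Koszul and has fewer generators than $A$. Either $A/J'=k$ or the inductive hypothesis applies. In both cases $h_{A/J'}(-1)\leq1\leq c$.
\end{proof}

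\begin{proof}[Proof of Theorem \ref{thm:E}]
If $k$ is infinite, apply Proposition \ref{prop:comm} to the restricted cohomology ring. If $k$ is finite, let $\mf g$ be as in Theorem \ref{thm:B}. The restricted Lie algebra with the same presentation has restricted envelope $U(\mf g)$, and hence the same cohomology ring as $\mf g$. It is therefore Bloch--Kato, of cohomological dimension $2$ and positive Euler characteristic.
\end{proof}

\begin{question}
Over an infinite field of characteristic two, is the restricted envelope of every Bloch--Kato restricted Lie algebra graded coherent?
\end{question}

\end{document}
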